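\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\D}{\mathbb D}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Reflection positivity and the domain of holomorphy\\ of Wightman functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k$ be a $k$-point function of a Wightman theory on two-dimensional Minkowski space. There are two candidates for the largest domain to which $S_k$ must continue analytically: the envelope of holomorphy of the permuted extended tube, and the domain $\cV_k$ of Kontsevich and Segal, formed by the configurations on surfaces with an allowable complex metric. We show that neither is correct.

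Reflection positivity forces every six-point function to continue beyond the envelope. On the other hand, we construct a theory which satisfies all Wightman axioms, including positivity and uniqueness of the vacuum, and which has an $18$-point function without an analytic continuation to $\cV_{18}$.
\end{abstract}

\section{Introduction}

The vacuum expectation values of a Wightman theory are boundary values of holomorphic functions $S_k$. By covariance, locality and the spectral condition, which are the \emph{linear} axioms, $S_k$ is holomorphic on the permuted extended tube $\cU_k$, and hence on its envelope of holomorphy. The problem is to find the largest domain to which $S_k$ continues in every theory, that is, when the nonlinear axiom of positivity is imposed as well.

For $k=2$, the K\"all\'en--Lehmann representation shows that the answer is $\cU_2$. For $k=3$, the envelope was computed by K\"all\'en and Wightman \cite{KW58}. A single extended tube is a domain of holomorphy \cite{Zh98,HS04}, but the union $\cU_k$ is not when $k\geq3$. All of these results concern the linear axioms. Positivity is what leads from the euclidean points to the tube in \cite{Gl74,OS75}, and unitarity enlarges the domain of scattering amplitudes in momentum space \cite{Ma66}. To our knowledge, it has been open whether positivity has any effect on the domain of $S_k$ in position space.

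Kontsevich and Segal proposed an answer to the problem in \cite{KS21}. They introduce the class of \emph{allowable} complex metrics and the domain $\cV_k$ of configurations lying on a deformation of euclidean space whose induced metric is allowable. They conjecture that $\cV_k$ is the envelope of $\cU_k$, and so in particular that all Wightman functions continue to $\cV_k$. They prove this continuation for linear deformations \cite[Prop.~2.3]{KS21}.

This article decides both questions about Wightman functions in dimension two. Positivity does enlarge the domain (cf.\ Theorem \ref{thm:beyond}). It follows that a singular function satisfying the linear axioms need not say anything about actual field theories. Nevertheless, the full set of Wightman axioms does not imply holomorphy on $\cV_k$ (cf.\ Theorem \ref{thm:counter}). We do not treat higher dimensions, and we make no claim about theories with a mass gap.

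Our doubling argument resembles a step in Oeh's extension of the L\"uscher--Mack Theorem \cite[\S3.2]{Oe18}, which builds on \cite{Fr80}. There, analytic continuation requires neither a polar decomposition nor a group preserving the domain. One continues along one curve at a time, and reads off the analyticity of a Hilbert space valued curve from the positive definite kernel on its reflected double. We apply doubling to configurations which involve several time directions at once, so that no single semigroup is available. If a mirror splits such a configuration, doubling can remove a singularity. If no mirror splits it, we show that the singularity can occur. The exponentiation theorem, which is the other ingredient of \cite{Oe18}, is not needed.

The paper is organized in the following way. Section \ref{sec:kernels} contains the doubling argument and a construction of Wightman theories from conditionally positive kernels. In Section \ref{sec:frame}, we attach to a rigid planar framework a curve in $\cV_k$ and a function which peaks near its end point. In Section \ref{sec:beyond}, the framework is a triangle, and we prove that all Wightman functions continue along this curve. In Section \ref{sec:counter}, it is a pinwheel, and we construct a theory for which they do not. Section \ref{sec:ex} compares the two cases.

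\subsection*{Notation and conventions}

We write points of complex Minkowski space $\C^2$ in light cone coordinates $x=(z,w)$ and put $Z(x):=zw$ and $\zeta:=\bar w$. Real Minkowski space is $\R^2$, with forward cone $V_+=\{z>0>w\}$ and tube $\cT:=\R^2+iV_+$. The euclidean plane $E=\{(z,\bar z)\}$ is identified with $\C$. The map $\sigma(z,w):=(\bar z,\bar w)$ is the antiholomorphic extension of the reflection of $E$ in the real axis. The group $G$ is generated by the translations and the maps $(z,w)\mapsto(cz,c^{-1}w)$, $c\in\C^\times$.

For $x\in(\C^2)^n$, let $Z_{pq}:=Z(x_p-x_q)$ and
\[\cD_n:=\{x: Z_{pq}\notin(-\infty,0]\text{ for all }p\neq q\}.\]
The \emph{ordered tube} is given by $x_{p+1}-x_p\in\cT$ for all $p$. The union of its images under $G$ and the permutations is $\cU_n\subset\cD_n$. A \emph{height} is a non-zero real linear functional $h$ on $\C$. Thus $x\in\cU_n$ if and only if, for some height $h$, the numbers $h(z_p)$ and the numbers $h(\zeta_p)$ are in the same strict order. In particular, $\cU_n$ contains all tuples of distinct euclidean points.

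A complex metric $g$ on a surface is \emph{allowable} if $\Re\sqrt{\det g}>0$ and $\Re(g/\sqrt{\det g})$ is positive definite \cite[Def.~2.1]{KS21}. The domain $\cV_k$ is formed by the $k$-tuples of distinct points on graphs $\{e+if(e):e\in E\}\subset E\oplus iE$ on which $Z$ induces an allowable metric. We only consider continuation along explicit curves, so possible sheets of $\cV_k$ play no role.

Scalar products are linear in the second argument, $\D$ is the open unit disc, and powers refer to the principal branch.

\section{Reflection positive kernels}\label{sec:kernels}

We fix a finite set of labels, one for each field. A \emph{configuration} is a finite tuple of labelled points. Let $\cC$ be the set of configurations of distinct points in the open upper half-plane of $E$, including the empty one.

\begin{definition}
(a) A function $T$ on euclidean configurations is \emph{reflection positive} if $K_T(X',X):=T(\sigma X',X)$ is a positive definite kernel on $\cC$. It is \emph{conditionally reflection positive} if $K_T$ is positive definite on $\cC\setminus\{\emptyset\}$.

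(b) A \emph{Wightman system} $S$ consists of a holomorphic function on $\cU_n$ for each $n$ and each labelling, with $S(\emptyset)=1$, such that:
\begin{itemize}
\item[(W1)] $S$ is invariant under $G$ and under permutations of labelled points.
\item[(W2)] On the ordered tube, $|S(x)|\le C(1+|x|)^Nd(x)^{-N}$, where $d(x)\le 1$ is the truncated distance to its boundary and $C,N$ depend on $n$.
\item[(W3)] $S$ is reflection positive.
\item[(W4)] $S(\sigma X',X+R)\to S(\sigma X')S(X)$ for $X',X\in\cC$ as $R\to\infty$ in $\R\subset E$.
\end{itemize}
\end{definition}

Wightman systems are exactly the analytic continuations of the vacuum expectation values of finitely many hermitian scalar Wightman fields with a unique vacuum. One direction is classical \cite{Jo65,SW64}. Conversely, (W2) says that $S$ is the Fourier--Laplace transform of tempered distributions $\cW$ satisfying the spectral condition, and the remaining axioms then follow from \cite[\S4]{OS73} (cf.\ \cite{OS75}).

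The next proposition resembles a step in \cite{Oe18}. The underlying estimate is due to Glaser \cite{Gl74}.

\begin{prop}\label{prop:double}
Let $S$ be a Wightman system and let $\gamma',\gamma$ be curves of complex configurations which start in $\cC$. If $S$ continues analytically along $(\sigma\gamma',\gamma')$ and along $(\sigma\gamma,\gamma)$, then it continues along $(\sigma\gamma',\gamma)$.
\end{prop}
\begin{proof}
Write $K_S(X',X)=\langle\Psi(X'),\Psi(X)\rangle$ in the reproducing kernel Hilbert space. Since $K_S$ is real analytic, so is $\Psi$ \cite[Thm.~5.1]{Ne11}. Its holomorphic germ at $\gamma(0)$ satisfies $\langle\Psi(x'),\Psi(x)\rangle=S(\sigma x',x)$.

By compactness, there are $r,C>0$ such that all germs of $S$ along $(\sigma\gamma,\gamma)$ are holomorphic and bounded by $C$ on polydiscs of radius $r$. If $\Psi$ has been continued to $\gamma(s)$, then the above identity persists, and the Cauchy estimates give
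\[\|\partial^\alpha\Psi(\gamma(s))\|^2\le C\,\alpha!^2\,r^{-2|\alpha|}.\]
The Taylor series of $\Psi$ at $\gamma(s)$ therefore converges on the polydisc of radius $r$, and we reach the end of $\gamma$ in finitely many steps. The same holds for $\gamma'$. Now $(x'',x)\mapsto\langle\Psi(\sigma x''),\Psi(x)\rangle$ is the required continuation.
\end{proof}

Exponentials of conditionally positive functionals are positive (cf.\ \cite{He75}). In two dimensions, we can also enforce (W4) by means of the neutral correlations of the vertex operators of a massless field. For $n\ge2$, put
\[\Xi(x):=\int_{[-1,1]^n}\delta\Big(\sum_p a_p\Big)\prod_{p<q}Z_{pq}^{a_pa_q}\,da .\]
This function is holomorphic on $\cD_n$, positive at euclidean points, and bounded by a constant times $\prod_{p<q}\max(|Z_{pq}|,|Z_{pq}|^{-1})$.

\begin{prop}\label{prop:exp}
Let $T$ be a permutation invariant family of holomorphic functions on the $\cU_n$ which depend only on the labels and the $Z_{pq}$, are real at euclidean points, vanish for $n=1$, and are bounded by polynomials in the $|Z_{pq}|^{-1}$. If $T$ is conditionally reflection positive, then
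\[S(X):=\sum_{\text{\rm partitions $\Pi$ of }X}\ \prod_{B\in\Pi}T(B)\,\Xi(B)\]
is a Wightman system.
\end{prop}
\begin{proof}
(W1) is clear, and (W2) follows from $|Z_{pq}|\ge|\Im(z_p-z_q)|\,|\Im(w_p-w_q)|$.

We claim that $\Xi$ is conditionally reflection positive. In $\Xi(\sigma X',X)$, denote the charges of the reflected points by $-a_p'$. Then $\sum a_p'=\sum a_q=:A$, and we disintegrate the integral over $A$. The integrand is the product of a real function of $(X',a')$, the same function of $(X,a)$, and $\prod_{p,q}|z_q-\bar z'_p|^{-2a_p'a_q}$. With $b(z):=(z-i)/(z+i)$, we have
\[|z-\bar z'|^2=\tfrac14|z+i|^2\,|z'+i|^2\,|1-b(z)\overline{b(z')}|^2 .\]
Up to the factor $\prod_q(|z_q+i|^2/2)^{-Aa_q}$ and its primed version, the last product is therefore $\exp\sum_{p,q}a_p'a_qL(z_p',z_q)$, where
\[L(z',z)=2\sum_{n\ge1}n^{-1}\Re\big(b(z)\overline{b(z')}\big)^n\]
is positive definite. This proves the claim.

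Products of positive definite kernels are positive definite, so $K_{T\Xi}(B',B)=\langle\eta(B'),\eta(B)\rangle$ for vectors $\eta(B)$ in some Hilbert space. In its symmetric Fock space, put
\[\Psi(X):=\sum_{Y\subset X}S(X\setminus Y)\sum_{\text{partitions $\Pi$ of }Y}\ \prod_{B\in\Pi}\eta(B).\]
Sort the blocks of a partition of $(\sigma X',X)$ into those on one side of the mirror and those meeting both sides. This gives $K_S(X',X)=\langle\Psi(X'),\Psi(X)\rangle$, which is (W3).

Finally, let $B$ be a block meeting both $\sigma X'$ and $X+R$, and let $A$ be the total charge of its second part. The factors of $\Xi(B)$ joining the two parts multiply to $R^{-2A^2}(1+o(1))$, uniformly in the charges. Since $A\ne0$ almost everywhere, $\Xi(B)\to0$, while $T(B)$ stays bounded. This proves (W4).
\end{proof}

\section{Configurations attached to frameworks}\label{sec:frame}

\begin{definition}
A \emph{framework} consists of vertices $a_i\in\C$ and straight edges which meet only in common end points. We require that it arises from a non-degenerate triangle by repeatedly adding a vertex and joining it to two earlier vertices with which it is not collinear. Each edge $\{i,j\}$ has two \emph{tips} $(a_i,\bar a_j),(a_j,\bar a_i)\in\C^2$, which we call \emph{twins}.
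\end{definition}

Throughout this section, we fix a framework. Let $x^0\in(\C^2)^k$ be the tuple of its tips and put $Z^0:=(Z_{pq}(x^0))_{p<q}$.

\subsection{Curves on allowable surfaces}

Consider an edge $\{i,j\}$ with midpoint $m$, length $\ell$, direction $t=(a_j-a_i)/\ell$ and a unit normal $n$. For $\delta\in(0,1)$, $\eps>0$ and $s\in[0,1]$, we attach to it the two points
\begin{equation}\label{eq:curve}
\begin{aligned}
z&=m+r\eps n+(-1)^rs(1-\delta)\tfrac\ell2\,t,\\
\zeta&=m+r\eps n-(-1)^rs(1-\delta)\tfrac\ell2\,t,
\end{aligned}\qquad r=1,2.
\end{equation}
This defines a curve $\gamma_{\delta,\eps}:[0,1]\to(\C^2)^k$. It starts at a euclidean configuration, and $\gamma_{\delta,\eps}(1)\to x^0$ as $\delta,\eps\to0$.

\begin{lem}\label{lem:curve}
Fix $\delta$ and let $\eps$ be sufficiently small. Then $\gamma_{\delta,\eps}$ lies in $\cD_k$. Moreover, there is an $f\in C_c^\infty(E,E)$ such that, for each $s\in[0,1]$, the graph of $sf$ is allowable and contains the points of $\gamma_{\delta,\eps}(s)$.
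\end{lem}
\begin{proof}
For the two points of one edge, $Z_{pq}$ is the square of a number with real part $\eps$. For different edges, the values of $z$ and $\zeta$ lie in disjoint compact convex sets, one for each edge. Hence $z_p-z_q$ and $\zeta_p-\zeta_q$ lie in a common convex set not containing $0$, so that $Z_{pq}\notin(-\infty,0]$.

Near an edge, write points of $E$ as $m+yt+\tau n$. The points \eqref{eq:curve} have real part $m+r\eps n$ and imaginary part $\pm s(1-\delta)\frac\ell2n$. Choose $\beta\in C_c^\infty(-\frac\ell2,\frac\ell2)$ with $\beta(0)=(1-\delta)\frac\ell2$ and $|\beta'|<1$. Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi\le1=\chi(0)$. Let $f$ be the sum, over all $k$ points, of the vector fields $\pm\beta(y)\chi(\tau/\eps-r)\,n$. For small $\eps$, their supports are disjoint.

Locally, the induced metric is thus $g=dy^2+((1+ib)\,d\tau+ia\,dy)^2$ with $a,b$ real and $|a|<1$. We obtain $\sqrt{\det g}=1+ib$ and
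\[\Re\big(g/\sqrt{\det g}\big)=\frac{1-a^2}{1+b^2}\,dy^2+d\tau^2>0.\qedhere\]
\end{proof}

\subsection{Peak functions}

Let $\cG$ be the set of all tuples $(Z_{pq}(x))_{p<q}$ with $x\in(\C^2)^k$. It is an algebraic variety defined over $\R$, since it is given by the condition that the Gram matrix of the vectors $x_p-x_1$ has rank at most $2$. Let $\mathcal E$ be the set of pairs of tips which are twins, or have the same $z$, or have the same $w$. For these pairs, $Z^0_{pq}$ equals $-\ell^2$ or $0$.

\begin{lem}\label{lem:rigid}
{\rm(a)} Suppose that $Z(x^{(n)})$ tends to $Z^0$ or to $\overline{Z^0}$. After applying elements of $G$, a subsequence of $x^{(n)}$ converges to a tuple consisting of the tips of the framework or of its mirror image.

{\rm(b)} $Z^0$ is an isolated point of $\mathcal Z:=\{Z\in\cG:Z_{pq}=Z^0_{pq}\text{ on }\mathcal E\}$.
\end{lem}
\begin{proof}
(a) The tips span $\C^2$ affinely, so three of them have a non-degenerate Gram matrix. By applying complex isometries, we make the corresponding three points of $x^{(n)}$ converge. The other points are determined by their squared distances to these three. Hence $x^{(n)}$ converges to $x^0$, respectively to its complex conjugate. The isometry group is generated by $G$ and $(z,w)\mapsto(w,z)$. This map and complex conjugation both carry the set of tips to the set of tips of the mirror image.

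(b) By the same argument, a point of $\mathcal Z$ near $Z^0$ is of the form $Z(x)$ with $x$ near $x^0$. Two tips with the same $z$ have different $w$, so the equation $Z_{pq}=0$ forces $z_p=z_q$. The same holds with $z$ and $w$ exchanged. The points of $x$ are therefore of the form $(z_i,w_j)$, with $A_i:=(z_i,w_i)$ near $a_i\in E$. The equations for twins say that $Z(A_i-A_j)=|a_i-a_j|^2$ for all edges.

After applying an element of $G$ close to the identity, the initial triangle is in its original position. Each further vertex is then locally determined by its distances to two earlier ones. Hence $x=x^0$.
\end{proof}

For $x\in\cD_k$, put
\[u_{pq}:=\frac{1-\sqrt{Z_{pq}}}{1+\sqrt{Z_{pq}}}\in\D ,\]
and let $P$ be the set of pairs $p<q$. We call $u\in\overline\D^P$ \emph{finite} if none of its coordinates is $-1$. In this case, we write $Z(u):=\big((1-u_{pq})^2/(1+u_{pq})^2\big)_{p<q}$.

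\begin{prop}\label{prop:peak}
Let $K\subset\overline\D^P$ be compact, and suppose that $Z(u)\in\cG\setminus\{Z^0,\overline{Z^0}\}$ for all finite $u\in K$. Then there is a function $\Phi$, holomorphic near $\overline\D^P$ and real at real points, such that $|\Phi|<1$ on $K$ and $|\Phi(u(x))|\to2$ as $x\to x^0$ in $\cD_k$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:rigid}(b), some polynomial vanishes on $\mathcal Z\setminus\{Z^0\}$ and equals $1$ at $Z^0$. Adding the polynomial with conjugate coefficients, we obtain a real polynomial $Q$ which vanishes on $\mathcal Z\setminus\{Z^0,\overline{Z^0}\}$ but not at $Z^0$. For $N>2\deg Q$,
\[\kappa(u):=C\,Q(Z(u))\prod_{p<q}(1+u_{pq})^N\]
is a polynomial which vanishes at all non-finite points. The modulus $|1+u_{pq}|=2/|1+\sqrt{Z_{pq}}|$ has a non-zero limit as $x\to x^0$. We may thus choose $C>0$ so that $|\kappa|\to2$.

With $s_{pq}:=(1-u_{pq})/(1+u_{pq})$, put
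\[\psi:=\prod_{\mathcal E}\big(1+s_{pq}+|Z^0_{pq}|/s_{pq}\big)^{-1}.\]
Since $\Re s_{pq}\ge0$, each factor is a rational function of modulus at most $1$ on $\overline\D$. Its modulus is $1$ exactly where $s_{pq}^2=Z_{pq}^0$. Hence $|\psi|\to1$ as $x\to x^0$, and $\kappa$ vanishes on $K\cap\{|\psi|=1\}$. So $|\psi|<1$ on the compact set $K\cap\{|\kappa|\ge1\}$, and $\Phi:=\kappa\psi^n$ has the required properties for large $n$.
\end{proof}

From now on, we also regard $\Phi$ as a holomorphic function on $\cD_k$.

\section{Analytic continuation beyond the envelope}\label{sec:beyond}

In this section, the framework is the triangle with vertices $0,1,i$, and the normals in \eqref{eq:curve} point outwards. Doubling its legs across the hypotenuse yields a square. In contrast to the triangle, the square is flexible, and we first exploit this.

\subsection{The square}

We use the following facts on analytic wave front sets \cite[Lem.~8.4.17, Thm.~8.4.15]{Ho90}.
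\begin{itemize}
\item[(H1)] If the Fourier transform of a tempered distribution $F$ on $\R^m$ is supported in a closed cone $C$, then $\mathrm{WF}_A(F)\subset\R^m\times C$.
\item[(H2)] Let $\mathrm{WF}_A(F)\subset O\times\Gamma^\circ$, where $O$ is open and $\Gamma^\circ$ is the dual of an open convex cone $\Gamma$. Let $O_1\Subset O$, and let $\Gamma_1$ be an open convex cone with closure in $\Gamma\cup\{0\}$. Then, for some $\rho>0$, $F|_{O_1}$ is the boundary value of a holomorphic function on $\{X+iY:X\in O_1,\,Y\in\Gamma_1,\,|Y|<\rho\}$.
\end{itemize}

Put $e:=(1,1)$, $(z,w)^*:=(w,z)$ and $R_\varphi(z,w):=(e^{i\varphi}z,e^{-i\varphi}w)$. For real points, write $X\prec X'$ if both coordinates of $X'-X$ are positive. This implies that $X$ and $X'$ are spacelike separated. Let $O:=\{0\prec X\prec e\}$.

For $X=(X_b,X_t,X_l,X_r)$, where each entry is a pair of points, let $x(\varphi,X)$ consist of the four pairs
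\[b=X_b^*,\qquad t=X_t+R_\varphi e,\qquad l=R_\varphi X_l,\qquad r=e+R_\varphi X_r^*.\]
Let $Y^0$ have the entry $((1,-1),(2,-2))$ in each of the four places. If $X\in O^8$ is euclidean, then $x(\frac\pi2,X+i\eps Y^0)$ has two euclidean points over each side of the unit square, at outward distances $\eps$ and $2\eps$.

\begin{prop}\label{prop:square}
Let $S$ be a Wightman system and let $X:[0,1]\to O^8$ be a curve with $X(0)$ euclidean. For all sufficiently small $\eps>0$, $S$ continues analytically along $s\mapsto x(\frac\pi2,X(s)+i\eps Y^0)$.
\end{prop}
\begin{proof}
We continue in the angle $\varphi=\vartheta+i\eta$, in the manner of \cite{BW75,BEM98}. For $\vartheta\in\{0,\pi\}$ and real $X$, the configuration $x(\varphi,X)$ is real. A bar over a pair indicates that its order is reversed. Define tempered distributions in $X$ by
\begin{align*}
F_0(\eta)&:=\cW(\bar b,\bar r,l,t),& F_0'(\eta)&:=\cW(\bar r,\bar b,t,l)&&(\vartheta=0),\\
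F_\pi(\eta)&:=\cW(\bar b,\bar l,r,t),& F_\pi'(\eta)&:=\cW(\bar l,\bar b,t,r)&&(\vartheta=\pi).
\end{align*}
They grow at most exponentially in $\eta$. For $X\in O^8$, we have $b\prec r$ and $l\prec t$ if $\vartheta=0$, and we have $l\prec b$ and $t\prec r$ if $\vartheta=\pi$. By locality, $F_0=F_0'$ and $F_\pi=F_\pi'$ on $O^8$.

Let $G$ be holomorphic and of exponential growth on the strip $0\le\vartheta\le\pi$. Cauchy's formula for $G(\varphi)e^{(\varphi-\pi/2)^2}$ reads
\begin{equation}\label{eq:cauchy}
G(\tfrac\pi2)=\int_\R\big(k_0(\eta)G(i\eta)+k_\pi(\eta)G(\pi+i\eta)\big)\,d\eta ,
\end{equation}
with kernels $k_0,k_\pi=O(e^{-\eta^2})$. Put $F:=\int(k_0F_0+k_\pi F_\pi)\,d\eta$, and define $F'$ in the same way.

Let $\Gamma:=\{(Y_1,Y_2):Y_1,\,Y_2-Y_1\in V_+\}$. In $F_0$ and $F_\pi$, the pairs $\bar b$ and $t$ stand at the two ends. Giving $X_b$ and $X_t$ imaginary parts in $\Gamma$ therefore moves the argument of $\cW$ into the closure of the ordered tube. By the spectral condition, the Fourier transform of $F$ is supported in $\{\xi_b,\xi_t\in\Gamma^\circ\}$. In the same way, that of $F'$ is supported in $\{\xi_l,\xi_r\in\Gamma^\circ\}$. Since $F=F'$ on $O^8$, (H1) shows that
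\[\mathrm{WF}_A(F|_{O^8})\subset O^8\times(\Gamma^4)^\circ .\]

Next we identify $F$ on an open set. Choose a euclidean point of $O^8$ with eight distinct entries. On a small real neighbourhood $O_0$ of it, we have $x(\frac\pi2,X)\in\cU_8$, and the four points $Q$ of $X_l$ and $X_r^*$ are in a fixed strict order with respect to $\prec$. Arrange $x(\varphi,X)$ as follows: first $\bar b$, then the points of $l$ and $r$ in the order of their $Q$, then $t$. For $X'=(z,w)\succ0$, we have
\[\Im R_\varphi X'=\sin\vartheta\,(e^{-\eta}z,-e^{\eta}w)\in\overline{V_+}.\]
So this arrangement lies in the closure of the ordered tube for $0\le\vartheta\le\pi$. Add $ij\kappa(1,-1)$ to its $j$-th point, apply \eqref{eq:cauchy} to $S$, and let $\kappa\downarrow0$. By (W2), this expresses $S(x(\frac\pi2,X))$ on $O_0$ through the boundary values $\cW$ taken in this arrangement.

These boundary values are $F_0$ and $F_\pi$, by locality. Indeed, the two points of $l$ are spacelike separated, and so are those of $r$. For $\vartheta=0$, a point of $l$ has to be moved past a point of $r$ only if $Q_l\prec Q_r$, and then their difference is $e+R_{i\eta}(Q_r-Q_l)\succ0$. For $\vartheta=\pi$, an exchange is needed only if $Q_r\prec Q_l$, and then the difference is $e+R_{i\eta}(Q_l-Q_r)\succ0$. Hence $F=S(x(\frac\pi2,\cdot))$ on $O_0$.

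Now apply (H2) with $Y^0\in\Gamma_1$ and a convex set $O_1$ containing $O_0$ and the curve. We obtain a holomorphic function $\tilde F$ on a convex domain $\Omega$. By the uniqueness of boundary values, it coincides with $S(x(\frac\pi2,\cdot))$ near $O_0$. The euclidean points of $\Omega$ form a convex set which comes arbitrarily close to $O_0$, and $x(\frac\pi2,\cdot)$ maps them to configurations of distinct euclidean points. So the two functions coincide near all of these points, in particular near $X(0)+i\eps Y^0$. For small $\eps$, the curve $X(s)+i\eps Y^0$ lies in $\Omega$.
\end{proof}

\subsection{The triangle}

\begin{thm}\label{thm:beyond}
Let $\delta>0$ be sufficiently small.
\begin{itemize}
\item[\rm(a)] Every six-point function of every Wightman system continues analytically along $\gamma_{\delta,\eps}$ for all sufficiently small $\eps$.
\item[\rm(b)] For all sufficiently small $\eps$, some bounded holomorphic function on $\cU_6$ has no continuation along $\gamma_{\delta,\eps}$.
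\end{itemize}
In particular, every six-point function continues beyond the envelope of holomorphy of $\cU_6$.
\end{thm}
\begin{proof}
(a) By (W1), Proposition \ref{prop:double} applies to the reflection in the hypotenuse, whose antiholomorphic extension is
\[\sigma_1(z,w)=(1+i-i\bar z,\;1-i+i\bar w).\]
For small $\eps$, the two points of the hypotenuse start on one side of this mirror, and the four points of the legs start on the other.

Consider the two points of the hypotenuse and their mirror images. After a euclidean motion which takes the hypotenuse to the real axis, their imaginary parts are $\pm\eps(1,-1)$ and $\pm2\eps(1,-1)$. So this double stays in $\cU_4$.

The points of the legs are the pairs $b$ and $l$ of $x(\frac\pi2,X(s)+i\eps Y^0)$, where the entries of $X(s)$ are $\big(\frac12\pm\frac s2(1-\delta),\frac12\mp\frac s2(1-\delta)\big)\in O$. The map $\sigma_1$ takes the point of $b$ with parameter $X$ to the point of $r$ with parameter $e-\bar X$, and it relates $l$ and $t$ in the same way. So $S$ continues along this double by Proposition \ref{prop:square}. Now Proposition \ref{prop:double} gives (a).

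(b) Let $K$ be the closure of $u(\cU_6)$. For finite $u\in K$, we have $Z(u)\in\cG$. Suppose that $Z(u)\in\{Z^0,\overline{Z^0}\}$. By Lemma \ref{lem:rigid}(a), the tips of a non-degenerate triangle are then a limit of points of $\cU_6$. Hence there is a height $h$ with
\[(h(z_p)-h(z_q))\,(h(\zeta_p)-h(\zeta_q))\ge0\]
for all tips $p,q$. Applied to twins, this says that $h$ is constant on each side of the triangle, which is impossible.

We thus obtain a function $\Phi$ from Proposition \ref{prop:peak}. For small $\delta$ and $\eps$, the number $c:=\Phi(\gamma_{\delta,\eps}(1))$ satisfies $|c|>1$, so $g:=(c-\Phi)^{-1}$ is bounded on $\cU_6$. The curve lies in $\cD_6$. A continuation of $g$ would therefore satisfy $(c-\Phi)g=1$ at its end point, where $c-\Phi=0$.
\end{proof}

\section{Wightman functions without analytic continuation}\label{sec:counter}

The preceding proof needed a mirror which splits the configuration. We now use a framework without such a mirror. Let $a_1,a_2,a_3$ be a non-degenerate triangle. With indices modulo $3$, join
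\[b_i:=3a_{i+1}-a_i-a_{i+2}\]
to $a_{i+1}$ and $a_{i+2}$. In barycentric coordinates $(\alpha_1,\alpha_2,\alpha_3)$, we have $b_1=(-1,3,-1)$. The triangle $a_2a_3b_1$ lies in $\{\alpha_1\le0\}$, and the triangle $a_1a_2b_3$ meets this half-plane only in $a_2$. By cyclic symmetry, the edges do not cross. We call this framework the \emph{pinwheel}. It has nine edges, so $k=18$ throughout this section.

\subsection{Splittings}

A \emph{splitting} is a partition $(A',A)$ of $\{1,\dots,k\}$ into two non-empty sets. We say that it \emph{separates} $x\in(\C^2)^k$ if there is a height $h$ with $h(z_p)\le h(z_q)$ and $h(\zeta_p)\le h(\zeta_q)$ for all $p\in A'$ and $q\in A$.

\begin{lem}\label{lem:nosplit}
No splitting separates the tips of the pinwheel or of its mirror image.
\end{lem}
\begin{proof}
We first check that the line through any edge strictly separates the end points of another edge. The line $\alpha_3=0$ through $a_1a_2$ separates $a_3$ from $b_1$. The line $\alpha_1=\alpha_3$ through $a_2b_1$ separates $a_1$ from $a_3$. The line $3\alpha_1+\alpha_2=0$ through $a_3b_1$ separates $a_1$ from $b_2=(-1,-1,3)$. The other cases follow by symmetry.

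Suppose that $(A',A)$ separates the tips. Choose $s,t$ such that $h(z)\le s$, $h(\zeta)\le t$ on $A'$ and $h(z)\ge s$, $h(\zeta)\ge t$ on $A$. Since exchanging $z$ and $\zeta$ permutes the tips, we may assume that $s\le t$. If $v,v'$ are the end points of an edge, then the tip with $z=v$ and $\zeta=v'$ shows that
\begin{equation}\label{eq:impl}
h(v)>s\quad\Longrightarrow\quad h(v')\ge t\ge s .
\end{equation}
So the line $L=\{h=s\}$ does not strictly separate the end points of any edge. We obtain a contradiction by showing that $L$ contains an edge.

If there are vertices strictly on both sides of $L$, then removing the vertices on $L$ disconnects the graph. This requires two of the $a_i$. If there is no vertex above $L$, then the edge of any tip in $A$ lies in $L$. If there is no vertex below $L$, take a tip in $A'$. Its edge has $h(v')=s$ and $h(v)\le t$. If $h(v)>s$, then \eqref{eq:impl} gives $s=t$, which is absurd. So this edge lies in $L$.
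\end{proof}

For a splitting, let $\cT_{A',A}$ be the set of all $x$ with $x_q-x_p\in\cT$ for $p\in A'$ and $q\in A$. No condition is imposed on the pairs within $A'$ or within $A$. For a multi-index $\nu$ on the pairs within $A$, put
\[g_{A,\nu}:=\prod_{p<q\text{ in }A}Z_{pq}^{-4}\,u_{pq}^{\nu_{pq}} .\]
We fix an integer $M$ with $2M>|P|$.

\begin{prop}\label{prop:expand}
There is a function $\Phi$ as in Proposition \ref{prop:peak}, with $\sup_{\cU_k}|\Phi|<1$, which has the following property. For $|c|>1$, put
\[W:=\frac{\prod_{p<q}Z_{pq}^{-4}}{(c-\Phi)(\bar c-\Phi)} .\]
Then, for each splitting, we have on $\cT_{A',A}\cap\cD_k$
\begin{equation}\label{eq:expand}
W=\sum_{\nu',\nu}g_{A',\nu'}\;g_{A,\nu}\;F_{\nu'\nu}\prod_{p\in A',\,q\in A}Z_{pq}^{-4},
\end{equation}
where the $F_{\nu'\nu}$ are holomorphic on all of $\cT_{A',A}$ and
\[\sum_{\nu',\nu}(1+|\nu'|)^M(1+|\nu|)^M\sup|F_{\nu'\nu}|<\infty .\]
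\end{prop}
\begin{proof}
Fix a splitting. Let $\Lambda$ consist of the functions $z_q-z_p$ and $(w_q-w_p)^{-1}$, where $p\in A'$ and $q\in A$. They have positive imaginary part on $\cT_{A',A}$, and their quotients are $G$-invariant. For $\lambda,\mu\in\Lambda$, the function $s_{\lambda\mu}:=\sqrt\lambda/\sqrt\mu$ has positive real part there, so that $v_{\lambda\mu}:=(1-s_{\lambda\mu})/(1+s_{\lambda\mu})\in\D$.

Let $\mathfrak A$ be the Banach algebra of power series in the variables $(u_{pq},v_{\lambda\mu})$ with norm $\sum_\alpha(1+|\alpha|)^{2M}|c_\alpha|$. Its spectrum is the closed polydisc. Let $I$ be the closed ideal of all series which vanish on the image of $\cT_{A',A}\cap\cD_k$. The spectrum $\Sigma$ of $\mathfrak A/I$ is the set of common zeros of $I$.

We claim that $Z(u)\in\cG\setminus\{Z^0,\overline{Z^0}\}$ whenever $(u,v)\in\Sigma$ and $u$ is finite. Consider all configurations $x$ with non-zero $Z_{pq}$, together with all choices of numbers $s_{pq},s_{\lambda\mu}\ne-1$ satisfying
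\begin{equation}\label{eq:rel}
s_{pq}^2=Z_{pq},\qquad s_{\lambda\mu}^2=\lambda/\mu,\qquad s_{\lambda\mu}s_{\mu\mu'}=s_{\lambda\mu'} .
\end{equation}
The corresponding points $(u,v)$ form a constructible set $\mathcal Y$, and every polynomial vanishing on $\mathcal Y$ belongs to $I$. Hence $\Sigma$ lies in the Zariski closure of $\mathcal Y$, which is also its ordinary closure. In particular, $Z(u)=\lim Z(x^{(n)})\in\cG$ for solutions $x^{(n)}$ of \eqref{eq:rel}.

Suppose that $Z(u)\in\{Z^0,\overline{Z^0}\}$. By Lemma \ref{lem:rigid}(a), we may assume that $x^{(n)}$ converges to a tuple $x^*$ of tips of the pinwheel or of its mirror image. Consider those $\lambda,\mu$ which are finite and non-zero at $x^*$. For them, the $s_{\lambda\mu}$ converge to non-zero numbers which satisfy \eqref{eq:rel} at $x^*$. These numbers have non-negative real part because $|v_{\lambda\mu}|\le1$. For fixed $\mu$, the arguments of the $s_{\lambda\mu}$ therefore differ by at most $\pi/2$, and the values $\lambda(x^*)$ lie in a closed half-plane $\{h\ge0\}$. Since $(w_q-w_p)^{-1}$ has the direction of $\zeta_q-\zeta_p$, the splitting separates $x^*$. This contradicts Lemma \ref{lem:nosplit} and proves the claim.

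Let $K$ be the union, over all splittings, of the projections of $\Sigma$ to $\overline\D^P$, and choose $\Phi$ by Proposition \ref{prop:peak}. Every point of $\cU_k$ has a $G$-translate in some $\cT_{A',A}$, so $u(\cU_k)\subset K$. For each splitting, $(c-\Phi)(\bar c-\Phi)\in\mathfrak A$ has no zero on $\Sigma$ and is thus invertible modulo $I$. Expand an inverse in the variables $u_{pq}$ within $A'$ and within $A$. The coefficients are series in the remaining variables, all of which are holomorphic on $\cT_{A',A}$. This is \eqref{eq:expand}.
\end{proof}

\subsection{A dominating kernel}

We now use the labels $1,\dots,k$. We regard $W$ as a function on configurations in which each label occurs exactly once, and we extend it by zero to all other configurations. The use of rapidly growing moments in the next proof follows a technique for constructing dominating states on test function algebras (cf.\ \cite{Yn81}).

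\begin{prop}\label{prop:dom}
There is a function $T_0$ such that $T_0+\lambda W$ satisfies the assumptions of Proposition \ref{prop:exp} for all sufficiently small $\lambda>0$, and such that $T_0$ vanishes on every configuration in which some label occurs exactly once.
\end{prop}
\begin{proof}
We use the norms $\|\cdot\|_\gamma$ of Lemma \ref{lem:schur}. By the case $a=b=1$ of that lemma, there is a $C_0\ge1$ such that the two-component covariance
\[Z^{-4}\begin{pmatrix}C_0&u^n\\u^n&C_0\end{pmatrix}\]
is reflection positive for every $n\in\N_0$.

Let $\nu\in\N_0^P$. For a configuration $X$ and $p<q$, let $H_{pq}(X)$ be the Gaussian moment of the points of $X$ with label $p$ or $q$, formed with this covariance for $n=\nu_{pq}$. That is, $H_{pq}(X)$ is the sum over all pairings of these points of the product of the covariances. Put $S^\nu:=\prod_{p<q}H_{pq}$. By Wick's theorem,
\[K_{S^\nu}(X',X)=\langle\Psi^\nu(X'),\Psi^\nu(X)\rangle\]
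for vectors $\Psi^\nu(X)$ in a tensor product of Fock spaces, one for each pair.

Suppose that each label in $A$ occurs once in $X$ and that no other label occurs. Project the factors of the pairs within $A$ onto their vacuum vectors. This produces the scalar $g_{A,\nu}(X)$. Each pair $\{p,q\}$ with $p\in A$ and $q\notin A$ contributes a one-particle vector at $x_p$, with kernel $C_0Z^{-4}$. For a finitely supported function $f_A$ on such configurations, we obtain
\begin{equation}\label{eq:lower}
\Big\|\sum_Xf_A(X)\Psi^\nu(X)\Big\|\ \ge\ \|g_{A,\nu}f_A\|_{4(k-|A|)} .
\end{equation}

Next choose real numbers $m_n$, with $m_n=0$ for odd $n$, such that all finite sections of $(m_{a+b}-\delta_{ab})_{a,b\ge0}$ are positive definite. This can be done inductively, because $m_{2n}$ enters the $n$-th section only in its last diagonal entry. For $\alpha\in\N_0^k$, put $m_\alpha:=\prod_pm_{\alpha_p}$. Taking tensor products, we get $(m_{\alpha+\beta})\ge\mathbf 1$. Let $\alpha(X)$ count the labels in $X$, and define
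\[T_0(X):=m_{\alpha(X)}\sum_{\nu\in\N_0^P}(1+|\nu|)^{-2M}S^\nu(X).\]
Since $|u|<1$ and $2M>|P|$, the series converges on $\cD_n$ and is bounded by a polynomial in the $|Z_{pq}|^{-1}$. The vanishing property follows from $m_1=0$. It only remains to prove the conditional reflection positivity of $T_0+\lambda W$.

Let $f$ be a finitely supported function on $\cC\setminus\{\emptyset\}$, and let $f_\alpha$ be its part with label count $\alpha$. Put
\[N_\alpha^2:=\sum_\nu(1+|\nu|)^{-2M}\Big\|\sum_Xf_\alpha(X)\Psi^\nu(X)\Big\|^2 .\]
By the choice of the $m_n$, the quadratic form of $K_{T_0}$ at $f$ is at least $\sum_\alpha N_\alpha^2$.

The form of $K_W$ only pairs $f_{A'}$ with $f_A$ for splittings $(A',A)$. For $X'\in\cT^{A'}$ and $X\in\cT^A$, we have $(\sigma X',X)\in\cT_{A',A}$. By \eqref{eq:expand}, Lemma \ref{lem:schur} and \eqref{eq:lower},
\begin{align*}
\Big|\sum_{X',X}\overline{f_{A'}(X')}f_A(X)W(\sigma X',X)\Big|
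&\le C\sum_{\nu',\nu}\sup|F_{\nu'\nu}|\;\|g_{A',\nu'}f_{A'}\|_{4|A|}\,\|g_{A,\nu}f_A\|_{4|A'|}\\
&\le C\,N_{A'}N_A\sum_{\nu',\nu}(1+|\nu'|)^M(1+|\nu|)^M\sup|F_{\nu'\nu}| .
\end{align*}
The last sum is finite, and there are finitely many splittings. So the form of $K_W$ is bounded by a constant times $\sum_\alpha N_\alpha^2$, and the assertion follows.
\end{proof}

\begin{thm}\label{thm:counter}
There is a theory of $18$ hermitian scalar fields $\phi_1,\dots,\phi_{18}$ on two-dimensional Minkowski space which satisfies all Wightman axioms, including positivity and uniqueness of the vacuum, and which has the following property. The holomorphic function belonging to $\langle\Omega,\phi_1(x_1)\cdots\phi_{18}(x_{18})\Omega\rangle$ has no analytic continuation along a certain curve which starts at a euclidean configuration and lies on a family of allowable, compactly supported deformations of $E$. In particular, it does not continue to $\cV_{18}$.
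\end{thm}
\begin{proof}
Take $\Phi$ from Proposition \ref{prop:expand}. Choose $\delta$, and then $\eps$, so small that Lemma \ref{lem:curve} applies to $\gamma:=\gamma_{\delta,\eps}$ and that $|\Phi(\gamma(1))|>1$. The function $\Xi\circ\gamma$ is real analytic on $[0,1]$ and positive at $0$, so it has finitely many zeros. We can therefore choose $s_1$ such that $\Xi(\gamma(s_1))\ne0$ and such that $c:=\Phi(\gamma(s_1))$ satisfies $|c|>1$.

Form $W$ with this $c$. Let $S$ be the Wightman system which Propositions \ref{prop:dom} and \ref{prop:exp} associate with $T_0+\lambda W$. For the labels $1,\dots,18$, the function $T_0$ vanishes on every block, and $W$ vanishes on every proper block. Hence this $18$-point function equals $\lambda\,\Xi\,W$, so that
\[(c-\Phi)(\bar c-\Phi)\,S=\lambda\,\Xi\prod_{p<q}Z_{pq}^{-4}\]
near $\gamma(0)$. Since $\gamma$ lies in $\cD_{18}$, this identity would persist for a continuation of $S$ along $\gamma$. At $\gamma(s_1)$, its left side would vanish, while its right side does not.
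\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The correlation functions of Wick polynomials in scalar generalized free fields are polynomials in two-point functions. They are holomorphic on all of $\cD_k$ and continue along every curve $\gamma_{\delta,\eps}$ of Lemma \ref{lem:curve}. Such theories thus do not distinguish the triangle from the pinwheel, and the theory of Theorem \ref{thm:counter} is not one of them.
\end{example}

\begin{example}
For the triangle, let $A'$ consist of the two tips of one side, and let $h$ be a height which is minimal on that side. This splitting separates the tips, so Lemma \ref{lem:nosplit} fails and the construction of Section \ref{sec:counter} does not apply. The mirror along that side is the one through which positivity removes the singularity in Theorem \ref{thm:beyond}.
\end{example}

\appendix
\section{Bounded forms on Bergman spaces}

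For $\gamma\in4\N$ and a finitely supported function $f$ on $\cT^a$, put
\[\|f\|_\gamma^2:=\sum_{X',X}\overline{f(X')}f(X)\prod_{p=1}^aZ(x_p-\sigma x_p')^{-\gamma}.\]

\begin{lem}\label{lem:schur}
Let $a,b\ge1$. Let $B(X',X)$ be antiholomorphic in $X'\in\cT^a$ and holomorphic in $X\in\cT^b$, with $|B(X',X)|\le\prod_{p,q}|Z(x_q-\sigma x'_p)|^{-4}$. Then
\[\Big|\sum_{X',X}\overline{f'(X')}f(X)B(X',X)\Big|\le C\,\|f'\|_{4b}\,\|f\|_{4a},\]
where $C$ depends only on $a$ and $b$.
\end{lem}
\begin{proof}
The domain $\cT^a$ is a product of half-planes. Let $\mu$ be the product of their hyperbolic measures, and put $\rho:=\prod_p|\Im z_p|\,|\Im w_p|$. Up to a positive constant, the kernel defining $\|\cdot\|_\gamma$ is the reproducing kernel of the holomorphic functions in $L^2(\rho^\gamma\mu)$.

By the assumed bound, $B(X',\cdot)$ lies in this space over $\cT^b$ for $\gamma=4a$, and $\overline{B(\cdot,X)}$ lies in this space over $\cT^a$ for $\gamma=4b$. Applying the reproducing formula in both variables, we write the sum as the integral of $B$ against two functions whose $L^2$-norms are constant multiples of $\|f'\|_{4b}$ and $\|f\|_{4a}$. It thus suffices to show that the kernel $|B(X',X)|\,\rho(X')^{2b}\rho(X)^{2a}$ defines a bounded operator between the spaces $L^2(\mu)$.

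This kernel is at most $\prod_{p,q}\kappa(z_p',z_q)\,\kappa(w_p',w_q)$, where
\[\kappa(z',z):=\frac{(\Im z'\,\Im z)^2}{|z-\bar z'|^4}\le1 .\]
The integral of $\kappa$ in either variable, with respect to hyperbolic measure, is a finite constant. Keep one factor for each integration variable and estimate the others by $1$. This shows that the row and column integrals of the kernel are bounded, and Schur's test completes the proof.
\end{proof}

\end{document}
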